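# Centralizers in endomorphism rings: sharp matrix embeddings and exact codimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drensky, Szigeti and van Wyk proved that the centralizer of a nilpotent endomorphism with $m$ Jordan blocks is a homomorphic image of a ring of $m\times m$ polynomial matrices. We show that it *embeds* in matrices of size $m(m+1)/2$, however large the blocks are, and that this size is best possible. We also extend their theorem to arbitrary endomorphisms, with a matrix size that is optimal over commutative rings and over Azumaya algebras of constant rank. In characteristic zero we determine the asymptotics of the codimensions of the centralizer of every matrix, including the leading constant.

## 1. Introduction

Throughout, $R$ is a ring with $1$, $M\neq0$ is a finitely generated semisimple left $R$-module, and $\operatorname{Cen}(\varphi)$ is the centralizer of $\varphi$ in $\operatorname{End}_R(M)$.

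### 1.1. Previous results

The main theorem of Drensky, Szigeti and van Wyk [DSW, Theorem 4.8] is the following.

> If $\varphi$ is nilpotent and $\ker\varphi$ has length $m$, then $\operatorname{Cen}(\varphi)$ is a homomorphic image of the opposite of a $Z(R)$-subalgebra of $M_m(R[z])$.

For nilpotent $\varphi$ and local $R$, they also describe $\operatorname{Cen}(\varphi)$ explicitly and characterize the inclusion $\operatorname{Cen}(\varphi)\subseteq\operatorname{Cen}(\sigma)$. For a matrix over a field, they show that the PI-degree of the centralizer is the largest number of equal Jordan blocks.

Later work treats the zero-level centralizer [SW] and the structure and representation theory of centralizer matrix algebras, for example [XZ, SE, ST]. I know of no earlier embedding of these centralizers whose size is bounded in terms of $m$. Such an embedding is not a formal consequence of the theorem above. Bergman's ring $\operatorname{End}(\mathbb Z/p^2\oplus\mathbb Z/p)$ is a homomorphic image of a subring of $M_2(\mathbb Z)$, but it embeds in no matrix ring over a commutative ring [B].

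The codimension $c_n(C)$ of an algebra $C$ is the dimension of the space $P_n$ of multilinear polynomials in $x_1,\dots,x_n$ modulo the identities of $C$. For finite-dimensional unital $C$ in characteristic zero, Berele and Regev proved that $c_n(C)\sim\alpha n^td^n$ for some constants [BR]. Giambruno and Zaicev gave a formula for $d$ [GZ]. Aljadeff, Janssens and Karasik computed $t$ for algebras that are basic in Kemer's sense [AJK], which centralizers need not be. These results do not give $\alpha$. Among centralizers, the full asymptotics were known for matrix algebras (Regev, see [GZ]) and for Jordan type $(2,1)$ (Gordienko, see [CC]).

### 1.2. Notation

For a partition $\lambda$, let $k_1>\dots>k_v$ be its distinct parts and $p_1,\dots,p_v$ their multiplicities. Put $k_{v+1}=0$ and
$$\delta_i=k_i-k_{i+1},\qquad N(\lambda)=\sum_{i=1}^v(v-i+1)p_i .$$
For a ring $D$, let $C_\lambda(D)$ be the endomorphism ring of the right $D[z]$-module $\bigoplus_i (D[z]/(z^{k_i}))^{p_i}$.

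Let $S$ run over the isomorphism types of simple submodules of $M$. Put
$$D_S=\operatorname{End}_R(S),\qquad r_S=\dim_{D_S}S,\qquad V_S=\operatorname{Hom}_R(S,M).$$
Then $V_S$ is a finite-dimensional right $D_S$-space. It is a $D_S[z]$-module, with $z$ acting as the map $\varphi_S$ induced by $\varphi$. Let $m_S$ be the least number of generators of this module. If $\varphi$ is nilpotent, let $\lambda(S)$ be the Jordan type of $\varphi_S$. It has $m_S$ parts, and $\sum_Sm_S=m$.

Call $M$ *centrally finite* if each $D_S$ is finite-dimensional over its centre $Z_S$. By Kaplansky's theorem this holds whenever $R$ is a PI-ring. In this case $\varphi_S$ becomes a matrix $A_S$ over the algebraic closure $\overline Z_S$. Each eigenvalue of each $A_S$ gives a partition, formed by the sizes of its Jordan blocks. Let $\operatorname{Par}(\varphi)$ be the set of these partitions.

### 1.3. New results

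**Theorem A (embedding).**

1. *Let $R$ be arbitrary and $\varphi$ nilpotent. Then $\operatorname{Cen}(\varphi)\cong\prod_S C_{\lambda(S)}(D_S)$, and each factor has a unital $Z(R)$-algebra embedding*
$$C_\lambda(D)\hookrightarrow M_{N(\lambda)}\big(D[t_1,\dots,t_v]/(t_1^{\delta_1},\dots,t_v^{\delta_v})\big).$$
*Here $N(\lambda(S))\le m_S(m_S+1)/2\le m(m+1)/2$.*

2. *Let $A$ be any square matrix over any field $K$, with $h$ nonconstant invariant factors. Then $\operatorname{Cen}(A)$ embeds unitally in $M_N(B)$, where $B$ is a finite-dimensional commutative $K$-algebra and $N\le h(h+1)/2$. If $M$ is centrally finite and $\varphi$ is arbitrary, then $\operatorname{Cen}(\varphi)$ embeds in a finite product of matrix rings of size at most $h(h+1)/2$ over commutative rings, where now $h$ is the largest number of parts of a member of $\operatorname{Par}(\varphi)$.*

3. *Let $K$ be any field and $B$ any commutative ring. If there is an injective ring homomorphism $C_\lambda(K)\to M_N(B)$, unital or not, then*
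$$N\ge\sum_{i=1}^v p_i\left\lceil \frac{k_i}{\max_{j\ge i}\delta_j}\right\rceil .$$
*Thus $N(\lambda)$ is the least possible size whenever $\delta_1=\dots=\delta_v$. In particular, $\lambda=(m,m-1,\dots,1)$ requires size $m(m+1)/2$.*

The next theorem removes the hypotheses "nilpotent" and "local" from [DSW, Theorems 4.8 and 5.3]. Put $g=\max_S\lceil m_S/r_S\rceil$, where a term with infinite $r_S$ is read as $1$. For nilpotent $\varphi$ we have $g\le m$.

**Theorem B (arbitrary endomorphisms).** *Let $R$ and $\varphi$ be arbitrary.*

1. *$\operatorname{Cen}(\varphi)$ is a homomorphic image of the opposite of a $Z(R)$-subalgebra of $M_g(R[z])$.*
2. *If $R$ is an Azumaya algebra of constant rank, for example a commutative ring, then for every $\varphi$ no smaller size than $g$ has this property.*
3. *There is $y\in M$ such that $Y=\operatorname{Cen}(\varphi)y$ generates ${}_RM$ and the following holds. For $\sigma\in\operatorname{End}_R(M)$, we have $\operatorname{Cen}(\varphi)\subseteq\operatorname{Cen}(\sigma)$ if and only if there are $a_0,\dots,a_k\in R$ with $\sigma(u)=\sum_j a_j\varphi^j(u)$ for all $u\in Y$.*

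A *type* is a list $\tau=(p_1,\dots,p_v;b_1,\dots,b_{v-1})$ of positive integers, with $v\geq1$. It is *admissible for $\lambda$* if $p_1,\dots,p_v$ are the multiplicities of $\lambda$, in the order fixed above, and
$$b_1\delta_1+\dots+b_{v-1}\delta_{v-1}<k_1 .$$
Each $\lambda$ has finitely many admissible types, and $b=(1,\dots,1)$ always gives one. Put
$$d=d(\tau)=\sum p_i^2,\qquad s(\tau)=2\sum b_i,\qquad t(\tau)=s(\tau)-\frac{d-v}{2},$$
$$\alpha(\tau)=p_1^2\prod_{i=1}^v\gamma_{p_i}\Big(\frac d{p_i^2}\Big)^{(p_i^2-1)/2}\ \prod_{i=1}^{v-1}\Big(\frac{(p_ip_{i+1}/d)^{b_i}}{b_i!}\Big)^2,$$
where $\gamma_p=(2\pi)^{(1-p)/2}\,2^{(1-p^2)/2}\,p^{p^2/2}\prod_{j=1}^{p-1}j!$.

**Theorem C (codimensions).** *Let $R$ be an algebra over a field $K$ of characteristic $0$, let $M$ be centrally finite, and let $\varphi$ be arbitrary. Let $\mathcal T$ be the set of types admissible for at least one member of $\operatorname{Par}(\varphi)$. Then*
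$$c_n(\operatorname{Cen}(\varphi))\sim\sum_{\tau\in\mathcal T}\alpha(\tau)\,n^{t(\tau)}\,d(\tau)^n .$$

**Corollary D.** *Let $A$ be a nilpotent matrix of Jordan type $\lambda$ in characteristic $0$. Then $c_n(\operatorname{Cen}(A))\sim\alpha n^td^n$, where*
$$d=\sum p_i^2,\qquad t=2(v-1)+2\left\lfloor\frac{k_v-1}{\min_{i<v}\delta_i}\right\rfloor-\frac{d-v}2 ,$$
*and $\alpha$ is the sum of the $\alpha(\tau)$ over the admissible types with $t(\tau)=t$. The floor term is omitted when $v=1$. The polynomial identities of $\operatorname{Cen}(A)$ determine the ordered sequence $(p_1,\dots,p_v)$.*

The PI-degree found in [DSW] recovers only $\max p_i$. As examples,
$$c_n(C_{(m,m-1,\dots,1)}(K))\sim n^{2m-2}m^{n-2m+2},\qquad c_n(C_{(k+1,k)}(K))\sim \frac{n^{2k}\,2^{n-2k}}{(k!)^2}.$$
For $\lambda=(2,1)$ both give $n^22^{n-2}$, which agrees with the exact formula in [CC, §3].

Theorems A and C are the main contributions. Theorem B and the product decomposition in Theorem A use only standard module theory. I do not claim that $N(\lambda)$ is minimal for every individual $\lambda$.

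## 2. Preliminaries

Evaluation identifies $V_S\otimes_{D_S}S$ with the $S$-isotypic component of $M$. Hence $\operatorname{End}_R(M)=\prod_S\operatorname{End}_{D_S}(V_S)$, and
$$\operatorname{Cen}(\varphi)=\prod_S\operatorname{Cen}(\varphi_S)=\prod_S\operatorname{End}_{D_S[z]}(V_S).\tag{1}$$
For nilpotent $\varphi$, the Jordan form over a division ring identifies the factors with $C_{\lambda(S)}(D_S)$. For centrally finite $M$,
$$\operatorname{Cen}(\varphi_S)\otimes_{Z_S}\overline Z_S\cong\operatorname{Cen}(A_S)\cong\prod_\lambda C_\lambda(\overline Z_S),\tag{2}$$
with one factor for each eigenvalue of $A_S$.

Write $a^+=\max(a,0)$. A homomorphism $D[z]/(z^{k_j})\to D[z]/(z^{k_i})$ is left multiplication by a multiple of $z^{(k_i-k_j)^+}$. So $C_\lambda(D)$ is the ring of block matrices whose $(i,j)$ block is a $p_i\times p_j$ matrix over
$$z^{(k_i-k_j)^+}D[z]\quad\text{modulo } z^{k_i}.\tag{3}$$

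Let $\mathrm{St}_k$ be the standard polynomial of degree $k$. The algebra of triangular $h\times h$ matrices over a field does not satisfy $\mathrm{St}_k$ for $k<2h$. To see this, evaluate on the first $k$ terms of the staircase $e_{11},e_{12},e_{22},\dots,e_{hh}$.

If $\lambda$ has $h$ parts, setting $z=0$ in (3) maps $C_\lambda(K)$ onto an algebra containing all lower triangular $h\times h$ matrices. Therefore
$$C_\lambda(K)\text{ does not satisfy }\mathrm{St}_k\text{ for }k<2h.\tag{4}$$

## 3. Proof of Theorem A

The construction replaces each factor $z^{\delta_i}$ by a linear factor $z-t_i$, where $t_i^{\delta_i}=0$. It works equally well for other central polynomials.

**Proposition 3.1.** *Let $D$ be any ring, and let $q_1,\dots,q_v\in Z(D)[z]$ be monic and nonconstant. Put*
$$f_i=q_iq_{i+1}\cdots q_v,\qquad U=\bigoplus_i(D[z]/(f_i))^{p_i},$$
$$B=D[t_1,\dots,t_v]/(q_1(t_1),\dots,q_v(t_v)).$$
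*Then $\operatorname{End}_{D[z]}(U)$ embeds as a unital $Z(D)$-algebra in $M_N(B)$, where $N=\sum_i(v-i+1)p_i$.*

*Proof.* Put $\tilde f_i=\prod_{j\ge i}(z-t_j)$, a monic central element of $B[z]$. We claim that
$$D[z]\cap\tilde f_iB[z]=f_iD[z].\tag{5}$$
The inclusion $\supseteq$ holds because $z-t_j$ divides $q_j(z)$ in $B[z]$.

For the other inclusion, use downward induction on $i$, starting from $f_{v+1}=\tilde f_{v+1}=1$. The ring $B$ is free over $D$ on the monomials $\prod t_j^{a_j}$ with $a_j<\deg q_j$. Let $u\in D[z]\cap\tilde f_iB[z]$. Then $u(t_i)=0$, so $u=q_iu'$ with $u'\in D[z]$.

The polynomial
$$q^*(z,t)=\frac{q_i(z)-q_i(t)}{z-t}$$
is monic of degree $\deg q_i-1$ in $t$, and $q_i(z)=(z-t_i)q^*(z,t_i)$ in $B[z]$. Cancelling the monic polynomial $z-t_i$ gives
$$q^*(z,t_i)\,u'\in\tilde f_{i+1}B[z].$$
Neither $u'$ nor $\tilde f_{i+1}$ involves $t_i$. Comparing coefficients of $t_i^{\deg q_i-1}$ therefore gives $u'\in\tilde f_{i+1}B[z]$. By induction $u'\in f_{i+1}D[z]$, which proves (5).

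Let $\Lambda$ be the ring of block matrices over $D[z]$, with blocks of size $p_i\times p_j$, whose $(i,j)$ block is divisible by $f_i/f_j$ for $i<j$. Left multiplication gives a surjection $\Lambda\to\operatorname{End}_{D[z]}(U)$. Its kernel consists of the matrices whose $i$-th block row is divisible by $f_i$ for each $i$.

For $i<j$, the polynomial $\tilde f_i/\tilde f_j$ divides $f_i/f_j$ in $B[z]$. For $i\ge j$, the polynomial $\tilde f_i$ divides $\tilde f_j$. Hence $\Lambda$ also acts by left multiplication on
$$\tilde U=\bigoplus_i(B[z]/(\tilde f_i))^{p_i},$$
which is a free right $B$-module of rank $N$. A matrix acts as zero on $\tilde U$ exactly when its $i$-th block row is divisible by $\tilde f_i$ for each $i$. By (5), the two actions of $\Lambda$ have the same kernel. ∎

**Parts 1 and 2.** The number $N=\sum_{j=1}^v(p_1+\dots+p_j)$ is a sum of distinct integers between $1$ and $h=\sum p_i$. So $N\le h(h+1)/2$.

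Part 1 follows from (1) and Proposition 3.1 with $q_i=z^{\delta_i}$. For a matrix $A$ over $K$, take $f_1,\dots,f_v$ to be its distinct nonconstant invariant factors, with multiplicities $p_i$. Applying this to each $A_S$ and using (1) and (2) completes part 2.

**Part 3.** In $C=C_\lambda(K)$, choose a diagonal matrix unit $e_i$ in each diagonal block. Let $a_i\in e_iCe_{i+1}$ have entry $z^{\delta_i}$, and let $a_i'\in e_{i+1}Ce_i$ have entry $1$. Then
$$a_ia_i'=z^{\delta_i}e_i,\qquad a_i'a_i=z^{\delta_i}e_{i+1},$$
and for every $i$,
$$0\ne z^{k_1-1}e_1=a_1\cdots a_{i-1}\,(z^{k_i-1}e_i)\,a'_{i-1}\cdots a'_1.\tag{6}$$

Suppose $C$ embeds in $M_N(B)$. Localize $B$ at a maximal ideal at which the image of $z^{k_1-1}e_1$ remains nonzero. Now $C$ acts on $B^N$ with $B$ local, and by (6) every $z^{k_i-1}e_i$ acts nontrivially.

The direct summand $e_iB^N$ is free, of some rank $r_i\ge1$. The diagonal matrix units of $C$ are orthogonal idempotents, and those in the same block have isomorphic images. Hence $N\ge\sum p_ir_i$.

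Fix $i$ and put $\eta=\max_{j\ge i}\delta_j$. Let $Y_j$ be the matrix of $z^\eta e_j$ on $e_jB^N$. For $i\le j<v$,
$$z^\eta e_j=(z^{\eta-\delta_j}a_j)\,a_j',\qquad z^\eta e_{j+1}=a_j'\,(z^{\eta-\delta_j}a_j).$$
Sylvester's identity $\det(1-xPQ)=\det(1-xQP)$ for rectangular matrices gives
$$\det(1-xY_j)=\det(1-xY_{j+1})\quad\text{in }B[x].$$
Also $Y_v=0$, because $\eta\ge\delta_v=k_v$. So $Y_i$ has characteristic polynomial $x^{r_i}$.

By Cayley–Hamilton, $z^{\eta r_i}e_i$ acts as zero. Therefore $\eta r_i\ge k_i$, which proves the bound. If all the $\delta_j$ are equal, then $k_i/\eta=v-i+1$ and the bound is $N(\lambda)$. ∎

## 4. Proof of Theorem B

Regard $M$ as an $R[z]$-module through $\varphi$, so that $\operatorname{Cen}(\varphi)=\operatorname{End}_{R[z]}(M)$.

**Part 1.** Let $w_1,\dots,w_r\in V_S$ with $r\le r_S$, and choose $D_S$-independent elements $s_1,\dots,s_r\in S$. By the density theorem, the $R$-submodule generated by $\sum_a w_a(s_a)$ contains every $w_a(S)$.

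Split $m_S$ generators of $V_S$ into groups of size at most $r_S$. This shows that the $S$-isotypic component of $M$ has $g$ generators $u_{S,1},\dots,u_{S,g}$ over $R[z]$. Every $R$-submodule is the sum of its isotypic components. So the $g$ elements $\sum_Su_{S,j}$ generate $M$ over $R[z]$.

We finish with the idealizer argument of [DSW]. Write $M=R[z]^g/L$, using row vectors. The matrices $P$ with $LP\subseteq L$ form a $Z(R)$-subalgebra of $M_g(R[z])$. Right multiplication maps its opposite to $\operatorname{End}_{R[z]}(M)$. This map is onto because endomorphisms lift to the free module.

**Part 2.** Let $R$ have rank $n^2$, and suppose size $k\geq1$ suffices. The algebra $M_k(R[z])$ is Azumaya of rank $(kn)^2$, so it satisfies $\mathrm{St}_{2kn}$ by the Amitsur–Levitzki theorem. Hence so does $\operatorname{Cen}(\varphi)$. By (1), (2) and (4), each eigenvalue of $A_S$ has at most $kn$ Jordan blocks.

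The ring $R/\operatorname{ann}S\cong M_{r_S}(D_S^{\mathrm{op}})$ is central simple of degree $n$. Thus $n=r_Se$, where $e$ is the degree of $D_S$.

The module $V_S\otimes\overline Z_S$ is a space of matrices with $e$ columns, on which $A_S$ acts from the left and $M_e(\overline Z_S)$ from the right. The column space has at most $kn=kr_Se$ generators over $\overline Z_S[A_S]$. Using them as columns, we obtain $kr_S$ generators of $V_S\otimes\overline Z_S$.

Generating tuples form a Zariski-open set. So if $Z_S$ is infinite, $V_S$ itself has $kr_S$ generators. If $Z_S$ is finite, then $D_S=Z_S$, and the same conclusion follows from the rational canonical form. Thus $m_S\le kr_S$ for all $S$, and $g\le k$.

**Part 3.** We use the normal form over the principal ideal domain $D_S[z]$ [J, Chapter 3]. It shows that $V_S$ is a direct sum of cyclic modules, all of which are homomorphic images of one summand $w_SD_S[z]$.

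Choose $0\ne s_S\in S$ and put $y=\sum_Sw_S(s_S)$. Then $R[z]y=\bigoplus_S w_SD_S[z]\otimes_{D_S}S$ is a direct summand of ${}_{R[z]}M$, and $M$ is a sum of its homomorphic images. So $Y=\operatorname{Cen}(\varphi)y$ generates $M$ over $R[z]$. Since $\varphi Y\subseteq Y$, it generates $M$ over $R$.

Suppose $\operatorname{Cen}(\varphi)\subseteq\operatorname{Cen}(\sigma)$. Then $\sigma$ commutes with the projection onto $R[z]y$, so $\sigma y=f(z)y$ for some $f\in R[z]$. For $\psi\in\operatorname{Cen}(\varphi)$ we get $\sigma\psi y=\psi\sigma y=f(z)\psi y$.

Conversely, suppose $\sigma u=f(z)u$ on $Y$. For $\psi\in\operatorname{Cen}(\varphi)$ and $u\in Y$ we have $\sigma\psi u=f(z)\psi u=\psi\sigma u$. As $Y$ generates $M$, this gives $\sigma\psi=\psi\sigma$. ∎

## 5. Proof of Theorem C

Multilinear identities are preserved by field extensions. By (1) and (2), we may replace $\operatorname{Cen}(\varphi)$ by
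$$C=\prod_{\lambda\in\operatorname{Par}(\varphi)}C_\lambda(K)$$
and assume that $K$ is algebraically closed. Let $\mathcal F=K\langle x_1,x_2,\dots\rangle$.

Besides Schur–Weyl duality, we use three published facts.

* **(F1)** (Regev [R].) The number $T_p(n)=\dim\operatorname{End}_{GL_p}((K^p)^{\otimes n})$ satisfies $T_p(n)\sim\gamma_p\,n^{(1-p^2)/2}p^{2n}$.
* **(F2)** (Formanek [F2].) There is a multilinear polynomial $\rho_p(x_1,\dots,x_{p^2};y_1,\dots,y_{p^2})$, alternating in each set of variables, whose value on $M_p(K)$ is $\det(x)\det(y)\cdot1$. Here $\det(x)$ is the determinant of the $p^2$ vectors $x_a\in M_p(K)$.
* **(F3)** Conjugation invariants of tuples of matrices are generated by traces of words (Procesi [P]). If a reductive group $G$ acts linearly on a polynomial ring $O$ in finitely many variables, there is a Reynolds operator, and the invariants of a finitely generated $O$-module with a compatible rational $G$-action form a finitely generated $O^G$-module (Hilbert).

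The upper bound follows the decomposition by paths in [AJK]. The lower bound uses Kemer's device of many alternating sets, the Razmyslov–Zubrilin absorption of traces, and Formanek's idea of comparing multiplicities of partitions with a long $d$-th row [F1]. The additional point is to capture asymptotically *all* of the upper bound.

### 5.1. Walks and the upper bound

Fix $(p_1,\dots,p_v)$, and put $d=\sum p_i^2$ and $G=\prod GL_{p_i}$. Let $X_1,X_2,\dots$ be generic matrices with blocks $X_a^{ij}$ of size $p_i\times p_j$. Call $1,\dots,v$ the *levels*.

A *walk* is a sequence $w=(i_0,\dots,i_s)$ of levels, with $s\ge0$ and consecutive terms distinct. Let $e_{ij}$ be its number of steps $i\to j$.

Let $\mathcal W_w$ be the space of $p_{i_0}\times p_{i_s}$ matrices of polynomials in the entries of the $X_a$ that have total degree exactly $e_{ij}$ in the blocks $X^{ij}_1,X^{ij}_2,\dots$, for every $i\ne j$. For $f\in\mathcal F$, let $\Phi_w(f)\in\mathcal W_w$ be the corresponding homogeneous part of the $(i_0,i_s)$ block of $f(X_1,X_2,\dots)$. It is equivariant under conjugation by $G$, that is, $\Phi_w(f)\in\mathcal W_w^G$.

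For $\lambda$ with multiplicities $p_i$, call $w$ *allowed* if
$$\operatorname{des}(w):=\sum_{l=1}^s(k_{i_{l-1}}-k_{i_l})^+<k_{i_0}.$$
There are finitely many allowed walks.

**Lemma 5.1.** *A polynomial $f\in P_n$ is an identity of $C_\lambda(K)$ if and only if $\Phi_w(f)=0$ for all allowed $w$.*

*Proof.* Since $z$ is central, by (3) it suffices to evaluate $f$ on matrices with blocks $z^{(k_i-k_j)^+}x_a^{ij}$, where the $x_a^{ij}$ have entries in $K$. The $(i,j)$ block of the value is
$$\sum z^{\operatorname{des}(w)}\Phi_w(f)(x)\pmod{z^{k_i}},$$
with one term for each array of step numbers of a walk from $i$ to $j$. Rescaling the off-diagonal block positions independently separates the terms. ∎

A subscript $n$ will denote the part that is multilinear in $X_1,\dots,X_n$. Let $r_i$ be the number of occurrences of level $i$ in $w$.

Assign a block position to each of the $n$ variables, with $n_i$ of them in position $(i,i)$. The equivariant maps for this assignment are the invariants of a tensor product having, for each $i$, exactly $n_i+r_i$ factors $K^{p_i}$ and as many dual factors. Hence
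$$\dim(\mathcal W_w^G)_n=\sum_{n_1+\dots+n_v=n-s}\frac{n!}{\prod e_{ij}!\,\prod n_i!}\prod_iT_{p_i}(n_i+r_i).\tag{7}$$

The multinomial distribution with probabilities $p_i^2/d$ has exponentially small mass outside the region $|n_i/n-p_i^2/d|\le\varepsilon$. Using (F1) inside this region and $T_p(k)\le p^{2k}$ outside it, we obtain
$$\dim(\mathcal W_w^G)_n\sim\frac{n^sd^{\,n-s}}{\prod e_{ij}!}\prod_i\gamma_{p_i}\,p_i^{2r_i}\Big(\frac{np_i^2}{d}\Big)^{(1-p_i^2)/2}.\tag{8}$$

A walk has *type* $\tau=(p;b)$ if it starts and ends at $1$, has only steps $\pm1$, and satisfies $e_{i,i+1}=e_{i+1,i}=b_i$. Such walks exist for every type. They all give the same space and map, written $\mathcal W_\tau$ and $\Phi_\tau$. They are allowed exactly when $\tau$ is admissible.

For these walks $\prod p_i^{2r_i}=p_1^2\prod(p_ip_{i+1})^{2b_i}$. So (8) becomes
$$\dim(\mathcal W_\tau^G)_n\sim\alpha(\tau)\,n^{t(\tau)}d(\tau)^n.\tag{9}$$

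Every other allowed walk $w$ is negligible. If $w$ misses a level, then $\Phi_w(f)$ does not involve that diagonal block, so $\dim\Phi_w(P_n)=O(n^s(d-1)^n)$.

If $w$ visits all levels, extend it monotonically at both ends to level $1$, and subdivide all its steps into steps $\pm1$. The new walk has descent $\operatorname{des}(w)+k_1-k_{i_0}<k_1$, so it has an admissible type. Unless it equals $w$, it is longer, and by (8) its contribution is larger by a positive power of $n$.

Lemma 5.1 now gives
$$c_n(C)\le(1+o(1))\sum_{\tau\in\mathcal T}\alpha(\tau)n^{t(\tau)}d(\tau)^n.$$

### 5.2. Reduction of the lower bound

Let $\mathcal T^*$ consist of the types in $\mathcal T$ for which $(d(\tau),t(\tau))$ is lexicographically largest. Call this pair $(d,t)$. If $d=1$, then $C$ is commutative and both sides of Theorem C equal $1$. Assume $d\ge2$.

For $\tau\in\mathcal T^*$, let $\mathcal F_\tau\subseteq\mathcal F$ be the common kernel of the maps $\Phi_{\tau'}$, where $\tau'\in\mathcal T^*\setminus\{\tau\}$ has at least as many levels as $\tau$. Put $I_\tau=\Phi_\tau(\mathcal F_\tau)$.

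Order $\mathcal T^*$ by decreasing number of levels, and filter $P_n$ by the successive common kernels of the $\Phi_\tau$. Lemma 5.1 gives
$$c_n(C)\ge\sum_{\tau\in\mathcal T^*}\dim(I_\tau)_n.$$
By (9), it remains to prove that
$$\dim(I_\tau)_n\sim\dim(\mathcal W^G_\tau)_n.\tag{10}$$

Fix $\tau\in\mathcal T^*$ and a walk $(i_0,\dots,i_s)$ of type $\tau$. Write $I=I_\tau$ and $\mathcal W=\mathcal W_\tau$.

For $|i-j|=1$, let $Y$ be a generic $p_i\times p_j$ matrix. Let $\partial_{ij}$ be the derivation defined entrywise by
$$X_a^{ij}\mapsto X_a^{ii}Y-YX_a^{jj}\quad\text{for all }a,$$
and sending all other blocks to zero. Let $\mathcal K\subseteq\mathcal W$ be the common kernel of the $\partial_{ij}$.

The image of $(\mathcal W^G)_n$ under $\partial_{ij}$ consists of equivariant maps that are linear in $Y$, multilinear in $X_1,\dots,X_n$, and of off-diagonal degree $s-1$ in the $X_a$. Their dimension is bounded by (7) with $s$ and $e_{ij}$ lowered by one and the same $r_i$. This bound is $O(n^{t-1}d^n)$. Therefore
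$$\dim(\mathcal K^G)_n\sim\dim(\mathcal W^G)_n.\tag{11}$$

### 5.3. Producing elements of $I$

In this subsection, all spaces are restricted to the first $\ell=d+s$ variables.

Let $O$ be the polynomial ring in the entries of the diagonal blocks. Let $\bar X_a$ be the block diagonal part of $X_a$. It is a generic element of the $d$-dimensional algebra $E=\prod M_{p_i}(K)$. Put
$$\Delta=\det(\bar X_1,\dots,\bar X_d)\in O^G.$$

For $|i-j|=1$, let $U_{ij}$ be the set of common identities of $M_{p_i}(K)$ and $M_{p_j}(K)$. Let $\nabla_{ij}u$ be the upper right block of the value of $u$ on the matrices
$$\begin{pmatrix}X_a^{ii}&X_a^{ij}\\0&X_a^{jj}\end{pmatrix}.\tag{12}$$
Let $\mathcal P\subseteq\mathcal W^G$ be the $K$-span of the products
$$f_0(X^{i_0i_0})\,(\nabla_{i_0i_1}u_1)\,f_1(X^{i_1i_1})\cdots(\nabla_{i_{s-1}i_s}u_s)\,f_s(X^{i_si_s}),\tag{13}$$
where $f_l\in\mathcal F$ and $u_l\in U_{i_{l-1}i_l}$.

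**Lemma 5.2.** *There is $\mu_0$ with $\Delta^{\mu_0}\mathcal P\subseteq I$.*

*Proof.* *Step 1: a tensor that recognizes the walk.* Number the slots of the algebra $\mathcal F^{\otimes(s+1)}$ from $0$ to $s$. A *transversal* is a tuple $L=(l_1,\dots,l_v)$ of slots with $i_{l_a}=a$ for each $a$.

Let $(J_1,\dots,J_v)$ and $(J'_1,\dots,J'_v)$ be ordered set partitions of $\{1,\dots,d\}$ with $|J_a|=|J'_a|=p_a^2$. Form the tensor with $\rho_{p_a}(x_{J_a};y_{J'_a})$ in slot $l_a$ and $1$ in the other slots. Sum these tensors over all $J,J'$, with the product of the two shuffle signs. The sum is alternating in $x_1,\dots,x_d$.

Let $Q_L$ be the result of setting $y_a=x_a$ in this sum. Let $Q$ be the product of the $Q_L$ over all transversals, in any order.

Let $\tau'\in\mathcal T^*$ have $v'\ge v$ levels, with multiplicities $p'_j$. For any sequence $\mathbf j=(j_0,\dots,j_s)$ of its levels, evaluate slot $l$ on the generic diagonal block $j_l$ of $\tau'$. Take the tensor product over the polynomial ring in the entries. This defines an algebra homomorphism $\operatorname{ev}_{\mathbf j}$.

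Suppose $\operatorname{ev}_{\mathbf j}(Q_L)\ne0$. An alternating function of $d$ vectors vanishes on spaces of dimension less than $d$. Since $\sum(p'_j)^2=d$, the levels $j_{l_1},\dots,j_{l_v}$ must include all $v'$ levels. So $v'=v$, and $a\mapsto j_{l_a}$ is a bijection. Moreover $p'_{j_{l_a}}\ge p_a$, because $\rho_{p_a}$ vanishes on smaller matrices. Comparing sums of squares gives equality.

If $\operatorname{ev}_{\mathbf j}(Q)\ne0$, this holds for every transversal. Changing one entry of a transversal shows that $j_l$ depends only on $i_l$. Thus
$$\operatorname{ev}_{\mathbf j}(Q)\ne0\ \Longrightarrow\ v'=v,\quad j_l=\pi(i_l),\quad p'_{\pi(a)}=p_a\tag{14}$$
for some permutation $\pi$.

For $\tau'=\tau$ and $\mathbf j=(i_0,\dots,i_s)$, Laplace expansion gives $\operatorname{ev}_{\mathbf j}(Q_L)=\Delta^2\cdot1$. So $\operatorname{ev}_{\mathbf j}(Q)=\Delta^{2c}\cdot1$, where $c$ is the number of transversals.

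*Step 2: the polynomial.* Fix $\kappa$ larger than every $s(\tau')$ with $\tau'\in\mathcal T^*$. Given a product (13), let $f$ be the image of $Q^\kappa$ under the linear map
$$h_0\otimes\dots\otimes h_s\mapsto h_0f_0\,u_1\,h_1f_1\cdots u_s\,h_sf_s.$$
Each slot contributes $\kappa$ factors, one from each copy of $Q$.

Evaluate $f$ on the generic matrices of a type $\tau'$ as in Step 1. Expand the value into *terms* by prescribing a block position and an off-diagonal multidegree for every factor. Each term is multilinear in the $\kappa$ copies of $Q$.

Consider a nonzero term contributing to $\Phi_{\tau'}(f)$. Its off-diagonal degree is $s(\tau')<\kappa$. So for some copy of $Q$, all $s+1$ factors have off-diagonal degree $0$. Call these factors *marked*. They lie in diagonal blocks $j_0,\dots,j_s$, and the term depends linearly on $\operatorname{ev}_{\mathbf j}(Q)$. Hence (14) applies. Since $\tau$ and $\tau'$ now have the same $d$, $t$ and $v$, we also have $s(\tau')=s$.

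Because $j_{l-1}\ne j_l$, each of the $s$ stretches between consecutive marked factors has off-diagonal degree at least $1$. So each has degree exactly $1$, and everything outside these stretches has degree $0$. It follows that $\mathbf j$ is a walk of type $\tau'$.

Thus $\pi(1)=1$ and $|\pi(a+1)-\pi(a)|=1$ for all $a<v$. This forces $\pi=\mathrm{id}$ and $\tau'=\tau$. In particular, $f\in\mathcal F_\tau$.

Now take $\tau'=\tau$. The $l$-th stretch has one factor of degree $1$, and its other factors lie in the diagonal blocks $i_{l-1}$ and $i_l$. The stretch contains $u_l$, which vanishes on both of these blocks. So $u_l$ is the factor of degree $1$, and it contributes $\nabla_{i_{l-1}i_l}u_l$. Only one term survives, and it equals $\Delta^{2c\kappa}$ times (13). Take $\mu_0=2c\kappa$. ∎

**Lemma 5.3.** $\Delta^2O^G\mathcal P\subseteq\mathcal P$.

*Proof.* For each level $i$, let $H_i$ be the span of the scalars $\det(h(X^{ii}))\det(h'(X^{ii}))$, where $h,h'$ are $p_i^2$-tuples in $\mathcal F$. By (F2), each element of $H_i\cdot1$ is the value of a polynomial on block $i$. It can therefore be absorbed into a factor $f_l$ of (13) with $i_l=i$. So $H_i\mathcal P\subseteq\mathcal P$.

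Left multiplication by $w$ on $M_p$ has trace $p\operatorname{tr}(w)$. Hence
$$p\operatorname{tr}(w)\det(h_1,\dots,h_{p^2})=\sum_a\det(h_1,\dots,wh_a,\dots,h_{p^2}).$$
So $H_i$ is stable under multiplication by traces of words in block $i$. Laplace expansion gives $\Delta^2\in H_1\cdots H_v$. By (F3), $\Delta^2O^G\subseteq H_1\cdots H_v$. ∎

**Lemma 5.4.** *There is $\mu_1$ with $\Delta^{\mu_1}\mathcal K^G\subseteq O^G\mathcal P$.*

*Proof.* Put $O'=O[\Delta^{-1}]$. Then $\bar X_1,\dots,\bar X_d$ is an $O'$-basis of $E\otimes O'$.

For $|i-j|=1$, let $L_{ij}$ be the free $O'$-module on the entries of the $X_a^{ij}$. Let $Z_{ij}$ be the kernel of $\partial_{ij}$ on $L_{ij}$. Choose $c_a\in O'$ such that $\sum c_a\bar X_a$ is the identity of the $i$-th factor of $E$. Then $\partial_{ij}(\sum c_aX_a^{ij})=Y$.

Consequently $L_{ij}$ is the direct sum of $Z_{ij}$ and the free module on the entries of $\sum c_aX_a^{ij}$. The coefficients of $Y$ in $\partial_{ij}$ are the partial derivatives with respect to those entries. As $\operatorname{char}K=0$, the entries of every element of $\mathcal K$ lie in
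$$\bigotimes_{|i-j|=1}\operatorname{Sym}^{e_{ij}}_{O'}Z_{ij}.\tag{15}$$

We claim that the entries of the $\nabla_{ij}u$, for $u\in U_{ij}$, generate $Z_{ij}$. They belong to it because
$$\partial_{ij}\nabla_{ij}u=u(X^{ii})Y-Yu(X^{jj})=0.$$

By Nakayama's lemma, it suffices to check generation at each $K$-point $\bar x$ with $\Delta(\bar x)\ne0$. Call a tuple $(y_a)$ of $p_i\times p_j$ matrices *inner* if $y_a=x_a^{ii}y-yx_a^{jj}$ for some $y$. By the splitting above, the fibre of $Z_{ij}$ is the space of linear forms vanishing on inner tuples. So we must show that a tuple $(y_a)$ annihilated by all the $\nabla_{ij}u$ is inner.

Let $\mathcal A$ be the algebra generated by the matrices (12), specialized at $\bar x$ and $(y_a)$. It maps onto $M_{p_i}(K)\times M_{p_j}(K)$. The kernel is a sub-bimodule of the simple bimodule of $p_i\times p_j$ matrices.

If the kernel were nonzero, $\mathcal A$ would be the full block triangular algebra. By §2, it would not satisfy $\mathrm{St}_{2\max(p_i,p_j)}$. Substituting suitable polynomials into this standard polynomial would give, by Amitsur–Levitzki, an element $u\in U_{ij}$ with $\nabla_{ij}u\ne0$ at our point. So the kernel is zero.

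Thus $\mathcal A$ is the graph of a derivation from the separable algebra $M_{p_i}(K)\times M_{p_j}(K)$ into the bimodule. Every such derivation is inner, so $(y_a)$ is inner. This proves the claim.

The values $f(X^{ii})$ span $M_{p_i}(O')$ over $O'$. So $O'\mathcal P$ contains the products (13) with arbitrary matrix units in place of the $f_l$. These give every matrix unit of $M_{p_1}$ times every product of one entry from each $\nabla u_l$. By (15) and the claim, $\mathcal K\subseteq O'\mathcal P$.

Clear denominators and apply the Reynolds operator. Each element of $\mathcal K^G$ is then carried into $O^G\mathcal P$ by some power of $\Delta$. By (F3), $\mathcal K^G$ is a finitely generated $O^G$-module, so one power works for all of it. ∎

With $\mu=\mu_0+\mu_1+2$, the three lemmas give, in $\ell$ variables,
$$\Delta^\mu\mathcal K^G\subseteq I.\tag{16}$$

### 5.4. Completion of the proof

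Return to arbitrarily many variables. The spaces $I$, $\mathcal K^G$ and $\mathcal W$ are polynomial representations of the general linear group that acts by linear substitutions of the $X_a$. By the Cauchy and Pieri formulas, their constituents have at most $d+s=\ell$ rows. So their highest weight vectors involve only $X_1,\dots,X_\ell$.

Let $F\in\mathcal K^G$ be a highest weight vector of weight $\nu$, with $\nu_d\ge\mu+s$. We show that $F\in I$.

The vector $F$ is unchanged by the substitution $X_d\mapsto X_d-\sum_{a<d}c_aX_a$, identically in the $c_a$. Let $\Delta_0$ be the minor of $\bar X_1,\dots,\bar X_{d-1}$ on the first $d-1$ coordinates. Choose $c_a\in O[\Delta_0^{-1}]$ so that $\bar X_d-\sum c_a\bar X_a$ has coordinates $(0,\dots,0,\Delta/\Delta_0)$.

Every monomial of $F$ has degree at least $\nu_d-s\ge\mu$ in the entries of $\bar X_d$. Hence $\Delta^\mu$ divides $F$ after inverting $\Delta_0$. Since $\Delta$ is irreducible and does not divide $\Delta_0$, it follows that $\Delta^\mu$ divides $F$.

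The quotient lies in $\mathcal K^G$, because $\Delta$ is invariant and the $\partial_{ij}$ are $O$-linear. By (16), $F\in I$.

So $I$ contains every isotypic component of $\mathcal K^G$ with $\nu_d\ge\mu+s$. Each remaining partition $\nu$ of $n$ has at most $\ell(\mu+s)$ boxes outside its first $d-1$ rows. The multilinear part of the corresponding irreducible representation therefore has dimension at most
$$\frac{n!}{\prod\nu_a!}\le n^{\ell(\mu+s)}(d-1)^n.$$
The total number of irreducible summands in degree $n$ is at most the dimension of the degree $n$ part of $\mathcal W$ in $\ell$ variables, which is polynomially bounded. Hence, for some constant $a$,
$$\dim I_n\ge\dim(\mathcal K^G)_n-O\big(n^a(d-1)^n\big).$$
Together with (9) and (11), this proves (10) and Theorem C. ∎

### 5.5. Proof of Corollary D

Admissibility is equivalent to $\sum_{i<v}(b_i-1)\delta_i\le k_v-1$. For $v\geq2$, the largest value of $\sum b_i$ is therefore
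$$v-1+\Big\lfloor (k_v-1)\big/\min_{i<v}\delta_i\Big\rfloor .$$
For $v=1$ the sum is $0$. The asymptotic formula now follows from Theorem C.

Suppose $C_\lambda(K)$ and $C_{\lambda'}(K)$ have the same identities. Their direct product then has the same codimensions as each factor. This product is the centralizer of a matrix with two eigenvalues, and its set of admissible types is the union of the two sets.

All the $\alpha(\tau)$ are positive. By Theorem C, $\lambda$ and $\lambda'$ must therefore have the same set $\mathcal T^*$ of dominant types. Any member of this set records $(p_1,\dots,p_v)$. ∎
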